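\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{paralist,url,anysize}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Valencies and cuts of Gorenstein arrangements}
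\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benedetti, Di Marca and Varbaro proved that the dual graph of an arithmetically-Gorenstein line arrangement with planar singularities is $r$-regular and $r$-connected, where $r$ is the regularity of the coordinate ring. We compute the valencies in every dimension and for arbitrary singularities, and we show that their theorem describes the equality case of a bound valid for all Cohen--Macaulay subspace arrangements.

We then sharpen the connectivity statement: for every $r$, we find all the integers that occur as the size of a minimal edge cut in such a graph. The same list governs the intersection of two connected curves linked by a reduced arithmetically-Gorenstein curve.
\end{abstract}

\section*{Introduction}
The graph of a simple $r$-dimensional polytope is $r$-regular, and by Balinski's theorem it is $r$-connected. Both facts have algebraic counterparts. Hartshorne \cite{Ha} showed in 1962 that arithmetically Cohen--Macaulay schemes have connected dual graphs. Benedetti and Varbaro \cite[Theorem 3.8]{BV} proved that the dual graph of an arithmetically-Gorenstein subspace arrangement $X$ is $r$-connected, where
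\[r=\reg X-1.\]
This was extended to nonlinear components in \cite{BBV}. Finally, the main theorem of Benedetti, Di Marca and Varbaro \cite{BDV} says that if such an $X$ consists of lines and has only planar singularities, then its dual graph is $r$-regular as well as $r$-connected. It accounts for the valency $10$ of the $27$ lines on a smooth cubic, and for the valency $18$ of the $64$ lines on Schur's quartic.

Three questions remain.
\begin{compactitem}
\item[(i)] What are the valencies if we drop planarity, or raise the dimension?
\item[(ii)] Which other arrangements satisfy the conclusion of \cite{BDV}?
\item[(iii)] One line meets the others exactly $r$ times, and any proper subarrangement meets the rest at least $r$ times. If both parts are connected, which numbers can actually occur?
\end{compactitem}
We answer all three, the second within the Cohen--Macaulay class. Call \emph{ridge} a codimension-one intersection of two components. Projecting from a ridge $F$ turns the components through $F$ into a set of $\mu_F$ points, of regularity $r_F+1$. One has $r_F\le\mu_F-1$, with equality exactly when the points are collinear; in that case $F$ is \emph{planar}.

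\begin{introthm}[Theorems \ref{thm:valency} and \ref{thm:converse}]\label{intro:valency}
Let $X\subseteq\PP^n$ be an arithmetically Cohen--Macaulay subspace arrangement of positive dimension, with $r=\reg X-1\ge1$.
\begin{compactitem}
\item[{\rm (i)}] If $X$ is arithmetically-Gorenstein, each component $L$ has valency $r+\sum_{F\subset L}(\mu_F-1-r_F)$.
\item[{\rm (ii)}] The maximum valency is at least $r$. It equals $r$ if and only if $X$ is arithmetically-Gorenstein and all ridges are planar, and then the dual graph is $r$-regular and $r$-connected.
\end{compactitem}
\end{introthm}

The third question is harder, and its answer is our main result. Recall that an edge cut of a connected graph is \emph{minimal} if both of its sides are connected.

\begin{introthm}[Theorem \ref{thm:cuts}]\label{intro:cuts}
Let $r\ge2$. An integer $N$ is the size of a minimal edge cut in the dual graph of some arithmetically-Gorenstein line arrangement of regularity $r+1$ with only planar singularities, if and only if
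\[N=p(r+1-p)+m(r-2)-2e\]
for some integers $1\le p\le\frac{r+1}{2}$, \ $m\ge0$ \ and \ $0\le e\le\binom{\min\{p,m\}}{2}$.
\end{introthm}

We write $\Sigma_r$ for this set of integers. Here are the first cases with gaps beyond parity.
\[\begin{array}{c|l}
r&\Sigma_r\\ \hline
5&5,\,8,\,9,\text{ and all }N\ge11\\
6&6,\text{ and all even }N\ge10\\
7&7,\,12,\,15,\,16,\,17,\text{ and all }N\ge20\\
8&8,\,14,\,18,\,20,\text{ and all even }N\ge24\\
9&9,\,16,\,21,\,23,\,24,\,25,\,28,\,30,\,31,\,32,\,33,\text{ and all }N\ge35
\end{array}\]
The ``only if'' part needs neither lines nor planarity. Whenever a reduced arithmetically-Gorenstein curve of regularity $r+1$ is split into two connected curves $A$ and $B$, the degree of $A\cap B$ lies in $\Sigma_r$. This holds in any characteristic and any codimension. Combining the two theorems, we see that the bound $r$ on edge cuts nearly doubles, once single lines and one gluing operation are set aside.

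\begin{introcor}[Corollary \ref{cor:sum}]
Let $X$ be an arithmetically-Gorenstein line arrangement with only planar singularities, with $r=\reg X-1\ge3$. Split $X$ into two parts $A$ and $B$, each with at least two lines. Then there are at least $2r-2$ incidences between $A$ and $B$, unless for some line $\ell\not\subseteq X$ both $A\cup\ell$ and $B\cup\ell$ are arrangements of the same kind and regularity.
\end{introcor}

The scheme $A\cap B$ has the Cayley--Bacharach property in degree $r-2$. It is known that small schemes with this property tend to lie on curves of low degree: see Ellia--Peskine \cite{EP} for the plane, and \cite{LU,Pi,Ba} for sets of points in $\PP^n$. For reduced $A\cap B$, the first gap (between $r$ and $2r-2$) can be deduced from results of this type, or from the recent bound of Li and Liu \cite{LL}. But Cayley--Bacharach alone cannot give Theorem \ref{intro:cuts}: ten general points of a smooth plane cubic are minimally dependent in degree $3$, and yet $10\notin\Sigma_5$. The additional ingredient is that the two sides of the cut split a certain self-dual module into two dual halves.

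Theorem \ref{thm:cuts} also lists the sizes of minimal edge cuts in graphs of simple polytopes. Gaps in the possible numbers of \emph{vertices} of simple polytopes were studied by Bj\"orner and Linusson \cite{BL}. For a related use of duality and Mayer--Vietoris sequences to prove connectivity of GKM graphs, see \cite{GKZ}.

\subsection*{Notation}
The field $K$ is algebraically closed, and $S=K[x_0,\ldots,x_n]$. (Extending scalars changes neither the Betti numbers nor the dual graph of a subspace arrangement.) A closed subscheme $X\subseteq\PP^n$ has saturated ideal $I_X$, coordinate ring $R_X=S/I_X$, and regularity $\reg X=\reg I_X$. Its Hilbert function is $H_X(i)=\dim(R_X)_i$, and its \emph{$h$-sequence} is $h_i=H_X(i)-H_X(i-1)$. For $Y\subseteq X$, we denote by $\I_{Y/X}\subseteq\O_X$ the ideal sheaf of $Y$. Intersections are scheme-theoretic. A \emph{curve} is a one-dimensional subscheme without isolated or embedded points. An arithmetically-Gorenstein curve of regularity $r+1$ has $\omega_X\cong\O_X(r-2)$.

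A \emph{subspace arrangement} is a reduced finite union of linear subspaces. The \emph{dual graph} $G_X$ has one vertex per component, and one edge per pair of components meeting in dimension $\dim X-1$. As in \cite{BDV}, the number of neighbors of a vertex is its \emph{valency}, and $\Delta(G_X)$ is the largest valency. A graph is \emph{$r$-connected} if it has more than $r$ vertices and stays connected whenever fewer than $r$ of them are removed.

\section{Valency without planarity}
We begin with the local invariants that enter the formula.

\begin{definition}[Ridges]
Let $X$ be an equidimensional subspace arrangement of positive dimension. A \emph{ridge} is an intersection $F$ of two components with $\dim F=\dim X-1$. Let $\Gamma_F$ be the finite set obtained by projecting from $F$ the components that contain $F$. We put $\mu_F=|\Gamma_F|$ and $r_F=\reg\Gamma_F-1$. The ridge is \emph{planar} if $\Gamma_F$ lies on a line.
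\end{definition}

The $h$-sequence of $\Gamma_F$ has $r_F+1$ positive terms, with sum $\mu_F$. Hence
\begin{equation}\label{eq:defect}
r_F\le\mu_F-1,\quad\text{with equality if and only if $F$ is planar.}
\end{equation}
The valency of a component $L$ is $\sum_{F\subset L}(\mu_F-1)$. In a line arrangement the ridges are the singular points, and planar ridges are the planar singularities of \cite{BDV}.

If $X$ is arithmetically Cohen--Macaulay, its intersection with a general linear space of codimension $\dim X-1$ is a line arrangement with the same graded Betti numbers. This linear space meets each ridge in one point, and misses all smaller intersections of components. So the dual graph and the sets $\Gamma_F$ do not change, and it suffices to prove the theorems of this section for lines.

\begin{lemma}\label{lem:local}
Let $L$ be a line of a line arrangement $X$, and let $B$ be the union of the other lines. Then $\deg(L\cap B)\le\sum_{P\in L}r_P$, the sum being over the singular points of $X$ on $L$. If $X$ is locally Gorenstein, then
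\[\deg(L\cap B)=\sum_{P\in L}r_P=\deg(\omega_X|_L)+2.\]
\end{lemma}

\begin{proof}
Near $P$, the curve $X$ is the affine cone over $\Gamma=\Gamma_P$, and $L$ corresponds to a quotient $K[z]$ of $R_\Gamma$. The ideal of $B$ is $\Hom_{R_\Gamma}(K[z],R_\Gamma)$. It maps isomorphically onto $(z^d)\subseteq K[z]$, where $d$ is the length of $L\cap B$ at $P$. Forms of degree $r_P$ separate the points of $\Gamma$, so $d\le r_P$. If $R_\Gamma$ is Gorenstein, then $R_\Gamma\cong\omega_{R_\Gamma}(1-r_P)$, so the ideal of $B$ is isomorphic to $\omega_{K[z]}(1-r_P)=K[z](-r_P)$. Thus $d=r_P$. The last equality is the classical adjunction formula:
\[\omega_L=\mathcal{H}om(\O_L,\omega_X)=\I_{B/X}\otimes\omega_X=\omega_X|_L(-L\cap B).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:valency}
Let $X\subseteq\PP^n$ be an arithmetically-Gorenstein subspace arrangement of positive dimension, and let $r=\reg X-1$. Every component $L$ satisfies $\sum_{F\subset L}r_F=r$. Hence $L$ has valency
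\[r+\sum_{F\subset L}(\mu_F-1-r_F),\]
and this equals $r$ if and only if all the ridges in $L$ are planar.
\end{theorem}

\begin{proof}
Reduce to lines, apply Lemma \ref{lem:local} with $\omega_X\cong\O_X(r-2)$, and use \eqref{eq:defect}.
\end{proof}

\begin{example}
The ideal $(x^2-y^2+z^2-t^2,\,xz-yt,\,xw)$ of \cite[Example 1]{BDV} defines eight lines in $\PP^4$, with $r=3$. Four of them pass through $P=[0:0:0:0:1]$, and $\Gamma_P$ is the complete intersection of two conics. So $\mu_P=4$ and $r_P=2$. All other singularities are double points. The formula gives valency $4$ for the lines through $P$ and valency $3$ for the others, as was computed in \cite{BDV}.
\end{example}

For the converse we use the theorem of Derksen and Sidman \cite{DS}, that a union of $b$ subspaces has regularity at most $b$. The idea of deriving connectivity from it comes from \cite{BV}.

\begin{theorem}\label{thm:converse}
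Let $X\subseteq\PP^n$ be an arithmetically Cohen--Macaulay subspace arrangement of positive dimension, with $r=\reg X-1\ge1$. Then $G_X$ has an $r$-connected induced subgraph, so $\reg X\le\Delta(G_X)+1$. Moreover, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item $X$ is arithmetically-Gorenstein and all its ridges are planar;
\item $G_X$ is $r$-regular and $r$-connected;
\item $\reg X=\Delta(G_X)+1$.
\end{compactenum}
\end{theorem}

\begin{proof}
We may assume that $X$ consists of lines. Then $H^1(\O_X(r-2))\ne0$. Let $Y$ be a minimal subarrangement with $H^1(\O_Y(r-2))\ne0$. By \cite{DS}, $Y$ has more than $r$ lines. Suppose that removing a set $B$ of at most $r-1$ lines from $Y$ leaves two disjoint nonempty arrangements $A_1,A_2$. Put $Y_i=A_i\cup B$, so that $Y_1\cap Y_2=B$. In the exact sequence
\[\bigoplus_iH^0(\O_{Y_i}(r-2))\to H^0(\O_B(r-2))\to H^1(\O_Y(r-2))\to\bigoplus_iH^1(\O_{Y_i}(r-2))\]
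the first map is onto because $\reg B\le r-1$, and the last term is zero by minimality. This is a contradiction. So $G_Y$ is $r$-connected.

(a)$\Rightarrow$(b). The sheaf $\omega_Y(2-r)$ has a nonzero section, and it is isomorphic to the ideal in $\O_X$ of the lines outside $Y$. Since $H^0(\O_X)=K$, there are no such lines. So $G_X=G_Y$ is $r$-connected. It is $r$-regular by Theorem \ref{thm:valency}.

(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Each vertex of $G_Y$ already has $r$ neighbors in $G_Y$, and $G_X$ is connected. Hence $Y=X$. Let $L$ be any line and $B$ the union of the others. By minimality $H^1(\O_B(r-2))=0$. Then the sequence $0\to\O_L(-L\cap B)\to\O_X\to\O_B\to0$ forces $\deg(L\cap B)\ge r$, so
\[r\le\deg(L\cap B)\le\sum_{P\in L}r_P\le\sum_{P\in L}(\mu_P-1)\le r.\]
By \eqref{eq:defect} all singularities are planar. So $\omega_X(2-r)$ is invertible, and by Lemma \ref{lem:local} it has degree $0$ on each line. Take a nonzero section. It is not identically zero on any $L$, since $H^0(\omega_B(2-r))=0$. Hence it vanishes nowhere, and $\omega_X\cong\O_X(r-2)$. As $R_X$ is Cohen--Macaulay, it is Gorenstein.
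\end{proof}

The Cohen--Macaulay assumption cannot be omitted: two skew lines have regularity $2$ and valency $0$.

\section{The sizes of the minimal cuts}
Here is the full statement of the main result.

\begin{theorem}\label{thm:cuts}
Let $r\ge2$. For an integer $N$, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item $N\in\Sigma_r$;
\item $N$ is the size of a minimal edge cut in the graph of a simple $r$-polytope;
\item $N$ is the size of a minimal edge cut in $G_X$, for an arithmetically-Gorenstein line arrangement $X$ of regularity $r+1$ with only planar singularities;
\item $N=\deg(A\cap B)$, where $A$ and $B$ are connected reduced curves with no common component, and $A\cup B$ is arithmetically-Gorenstein of regularity $r+1$.
\end{compactenum}
\end{theorem}

By taking linear sections, in (c) one may equally allow subspace arrangements of any positive dimension with planar ridges.

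\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)}]
(a)$\Rightarrow$(b). For $r=2$ take a polygon. Let $r\ge3$, and let $N$ be given by $(p,m,e)$. The product of a triangle and an $(r-2)$-simplex is a simple $r$-polytope. Its vertices are the cells of a $3\times(r-1)$ board, adjacent when they share a row or a column. Let $q\ge0$ be least with $\binom q2\ge e$, so $q\le\min\{p,m\}$. Let $A$ consist of $p$ cells of the first row and $q$ cells of the second. If $e>0$, choose them so that exactly $j=e-\binom{q-1}2+1$ columns contain two cells of $A$. This is possible since $2\le j\le q$ and $p+q-j\le2p-2\le r-1$. Both $A$ and its complement are connected, and the cut has $p(r+1-p)+q(r-2)-2e$ edges.

Now truncate a vertex outside $A$ that has a neighbor in $A$. It is replaced by a clique on $r$ vertices, each inheriting one of its edges. Add to $A$ one of the new vertices adjacent to $A$. Both sides stay connected, and the cut gains $r-2$ edges. Doing this $m-q$ times gives a cut of size $N$.

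(b)$\Rightarrow$(c). The boundary of the polar polytope is a simplicial $(r-1)$-sphere. Its Stanley--Reisner ring is Gorenstein of regularity $r$ \cite[Chapter 5]{BH}. The corresponding arrangement has $\mu_F=2$ for all $F$, and its dual graph is the graph of the polytope. Take a general one-dimensional linear section.

(c)$\Rightarrow$(d). Let $A$ and $B$ be the two sides. If $a$ lines of $A$ and $b$ lines of $B$ pass through a planar singularity, then $A\cap B$ has length $ab$ there. So $\deg(A\cap B)$ counts the edges of the cut.
\end{proof}

The next three subsections prove (d)$\Rightarrow$(a). We will show that $A\cap B$ is arithmetically-Gorenstein in $\PP^3$, or lies on a curve of low degree, or has degree larger than all the gaps of $\Sigma_r$.

\subsection*{Numerical lemmas}
From now on we put
\[t=r-2,\qquad u=\lceil t/2\rceil,\qquad\text{so that}\quad u+1=\left\lfloor\tfrac{r+1}2\right\rfloor.\]
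With $k=p+m$ and $\gamma=\binom{p-1}2+e$, the elements of $\Sigma_r$ take the form
\begin{equation}\label{eq:kgamma}
p(r+1-p)+m(r-2)-2e=kt+2-2\gamma.
\end{equation}
One should think of $k$ as a degree and of $\gamma$ as a genus.

\begin{lemma}\label{lem:numbers}
Let $t\ge4$. Let $\epsilon=1$ if $t$ is odd, and $\epsilon=0$ otherwise. Then $\Sigma_r$ contains
\begin{compactenum}[\rm (i)]
\item every $kt+2-2\gamma$ with $1\le k\le u+1$ and $0\le\gamma\le\lfloor(k-2)^2/4\rfloor$;
\item every $N\ge\lfloor(t+3)^2/4\rfloor+2t-4+\epsilon$, provided that $N$ is even if $t$ is even.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) Take the largest $p\le\lceil k/2\rceil$ with $\binom{p-1}2\le\gamma$, and define $m,e$ as in \eqref{eq:kgamma}. If $p<\lceil k/2\rceil$, then $m\ge p$ and $e\le p-2\le\binom p2$. Otherwise $m\le p$ and $\binom{p-1}2+\binom m2=\lfloor(k-2)^2/4\rfloor$, so $e\le\binom m2$.

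(ii) Write $N=kt+2-2\gamma$, with $0\le\gamma<t$ if $t$ is odd and $0\le\gamma<t/2$ if $t$ is even. Write $\gamma=\binom{p-1}2+e$ with $0\le e\le p-2$. The integer $w=t+3-2p$ is nonnegative: this is clear for $p\le3$; for $p=4$ we have $t\ge5$; and for $p\ge5$ we have $t\ge\binom{p-1}2+1\ge2p-3$. Let $q\ge0$ be least with $\binom q2\ge e$. Then $q\le p$, so we are done if $k-p\ge q$. Otherwise $N\le p(t+3-p)+(q-1)t-2e$. Since $p(t+3-p)=\lfloor(t+3)^2/4\rfloor-\lfloor w^2/4\rfloor$, we get
\begin{equation}\label{eq:w}
\lfloor w^2/4\rfloor+2e-4+\epsilon\le(q-3)t.
\end{equation}
This fails for $q\le2$, that is, for $(q,e)=(0,0)$ and $(2,1)$.

If $q=3$, then $e\ge2$, and \eqref{eq:w} forces $t$ to be even and $w\le1$. But then $t/2>\gamma\ge p$, so $w>3$, which is absurd.

If $q\ge5$, then $e\ge7$ and $p\ge\binom{q-1}2+3\ge9$. So $t\ge\binom{p-1}2+8\ge4p>16(q-3)$. Hence $w\ge t/2+3$ and $\lfloor w^2/4\rfloor>t^2/16>(q-3)t$, against \eqref{eq:w}.

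If $q=4$, then $e\ge4$ and $p\ge6$. From \eqref{eq:w} we get $w^2<4(t-3)$, that is, $(w-2)^2<8p-20$. For $p\ge7$ this is impossible, since $w-2\ge\binom{p-1}2+6-2p\ge p$. For $p=6$ it gives $t\le16$, while $\gamma\ge14$. So $t=15$, $\gamma=14$ and $k\le9$. As $N\ge108$, we must have $N=109$. This number is in $\Sigma_{17}$, with $(p,m,e)=(9,2,1)$.
\end{proof}

The next lemma collects the cases of maximal growth that we need. Its use for points in projective space goes back to Bigatti, Geramita and Migliore \cite{BGM}.

\begin{lemma}\label{lem:growth}
Let $Y\subseteq\PP^n$ be a closed subscheme with $h$-sequence $h$, and let $d\ge1$. If $h_d\le d$, then $h_{d+1}\le h_d$. If $h_d\le2d$, then $h_{d+1}\le h_d+1$. Let $V\supseteq Y$ be defined by the forms of degree at most $d$ in $I_Y$.
\begin{compactenum}[\rm (i)]
\item If $h_{d+1}=h_d=k$ with $1\le k\le d$, then $V$ has dimension $1$ and degree $k$.
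\item If $h_d\le2d$ and $h_{d+1}>h_d$, then $h_d=d+1+a$ with $0\le a<d$. The scheme $V$ contains a plane $\Pi$, and $\I_{\Pi/V}$ has Hilbert polynomial $ai+c$ for some $c\in\Z$.
\end{compactenum}
In both cases $\reg V\le d$ and $(I_V)_d=(I_Y)_d$.
\end{lemma}

\begin{proof}
For a general linear form $x$, the ring $R_Y/(x)$ has Hilbert function $h$. So the inequalities are cases of Macaulay's bound \cite[Theorem 4.2.10]{BH}. Let $J$ be generated by $(I_Y)_{\le d}$. In (i) and (ii), the ideal $(J,x)$ is generated in degrees at most $d$, and attains Macaulay's bound from degree $d$ to $d+1$. By Gotzmann's persistence theorem \cite{Go,IK}, such an ideal is $d$-regular and attains the bound in all later degrees. So $S/(J,x)$ has Hilbert polynomial $k$ in case (i), and $i+1+a$ in case (ii). Accordingly, $V$ has Hilbert polynomial $ki+c$ or $\binom{i+2}2+ai+c$, and (i) and (ii) follow.

By the Bayer--Stillman criterion \cite[Theorem 1.10]{BS}, an ideal $J$ generated in degrees at most $d$ is $d$-regular if $(J,x)$ is $d$-regular and $(J:x)_d=J_d$. The last condition holds since $(J:x)_d\subseteq(I_Y)_d=J_d$. So $J$ is $d$-regular, and it agrees with its saturation $I_V$ from degree $d$ on.
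\end{proof}

We also need the familiar fact that curves of large genus have large plane subcurves; compare \cite{CGN}. We include a proof valid in all characteristics.

\begin{lemma}\label{lem:plane}
Let $C\subseteq\PP^n$ be a curve of degree $k$ and arithmetic genus $g>\lfloor(k-2)^2/4\rfloor$. Then $C$ contains a plane curve of some degree $p>k/2$, such that $g\le\binom{p-1}2+\binom{k-p}2$.
\end{lemma}

\begin{proof}
Let $h$ be the $h$-sequence of $C$, so that $g=\sum_{i\ge1}(k-h_i)$. If $h_i\ge\min\{2i+1,k\}$ for all $i\ge1$, this sum is at most $\lfloor(k-2)^2/4\rfloor$. So $h_i\le2i$ and $h_i<k$ for some $i\ge1$. Since $h$ is eventually $k$, there is a first $d\ge i$ with $h_{d+1}>h_d$. Lemma \ref{lem:growth}(ii) applies, and $2a+2\le h_d<k$. Let $p$ be the degree of the largest curve in $C\cap\Pi$, and let $m=k-p$. The sheaf $\I_{C\cap\Pi/C}$ is a quotient of $\I_{\Pi/V}$, so $m\le a<k/2$.

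Let $\Gamma$ be a general hyperplane section of $C$. Then $\Gamma\cap\Pi$ is collinear of degree $p$. The ideal $I_\Pi R_\Gamma$ is generated in degree $1$, and a general linear form is a nonzerodivisor on it. Hence its Hilbert function increases strictly until it reaches its final value $m$. Therefore
\[h_i\ge H_\Gamma(i)\ge\min\{i+1,p\}+\min\{i,m\},\]
and summing over $i$ gives the bound on $g$.
\end{proof}

\subsection*{The module of a cut}
Fix $X=A\cup B$ as in (d). Let $Z=A\cap B$, $N=\deg Z$, $R=R_Z$ and $H=H_Z$, and let $h$ be the $h$-sequence of $Z$. Put $\Lambda_i=H^0(\O_Z(i))$. Let $T^A_i$ and $T^B_i$ be the images of $H^0(\O_A(i))$ and $H^0(\O_B(i))$ in $\Lambda_i$. Since $X$ is arithmetically Cohen--Macaulay, the image of $H^0(\O_X(i))$ is $R_i$. The sequence
\begin{equation}\label{eq:MV}
0\to\O_X\to\O_A\oplus\O_B\to\O_Z\to0
\end{equation}
has a connecting map $\eta:\Lambda_t\to H^1(\O_X(t))\cong K$. We pair $\Lambda_i$ with $\Lambda_{t-i}$ by $(f,f')\mapsto\eta(ff')$, and define graded $R$-modules $W$ and $Q$ by
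\[W_i=R_{t-i}^\perp\subseteq\Lambda_i,\qquad Q=W/R.\]
The following is a form of the duality between linked curves.

\begin{lemma}\label{lem:module}
\begin{compactenum}[\rm (i)]
\item The pairings are perfect, $R_t=\ker\eta$, and $R_{t+1}=\Lambda_{t+1}$. So the last nonzero term of $h$ is $h_{t+1}=1$.
\item Each proper subscheme of $Z$ imposes independent conditions on forms of degree $t$.
\item $Q=M^A\oplus M^B$, where $M^A=T^A/R$ and $M^B=T^B/R$. Both summands are isotropic for the perfect pairings $Q_i\times Q_{t-i}\to K$, so $M^A_i$ is dual to $M^B_{t-i}$. Also, $Q_i=0$ unless $0<i<t$.
\item $H(i)+H(t-i)\le N$ for all $i$. If $t$ is even, then $N$ is even.
\end{compactenum}
\end{lemma}

\begin{proof}
By Serre duality, the connecting map $\Lambda_i\to H^1(\O_X(i))=H^0(\O_X(t-i))^*$ sends $f$ to the functional $f'\mapsto\eta(ff')$. So the long exact sequence of \eqref{eq:MV} gives
\[T^A_i+T^B_i=W_i,\qquad T^A_i\cap T^B_i=R_i.\]
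As $A$ and $B$ are reduced and connected, $W_i=0$ for $i<0$ and $W_0=K$. Thus the pairing is perfect for $i=-1$, and hence for all $i$, since $\O_Z(1)\cong\O_Z$. This proves (i). By perfectness, $\ker\eta$ contains no nonzero $\Lambda_0$-submodule of $\Lambda_t$, which gives (ii). For (iii), note that $T^A_iT^A_{t-i}\subseteq T^A_t\subseteq\ker\eta$, and likewise for $B$. Finally $\dim Q_i=N-H(i)-H(t-i)$, and by (iii) this number is even if $i=t/2$.
\end{proof}

We first treat the case where $Z$ lies in a plane, or on two quadrics in $\PP^3$. There $Q$ has too few relations to be a nontrivial direct sum.

\begin{proposition}\label{prop:small}
If $h_1\le3$ and $h_2\le4$, then $Q=0$ and $N\in\Sigma_r$.
\end{proposition}

\begin{proof}
View $R$ as a module over $S'=K[y_0,y_1,y_2]$, via three general linear forms. Let $0\to F_2\to F_1\to F_0\to R\to0$ be its minimal free resolution. If $h_1\le2$, then $\rk F_0=1$. If $h_1=3$, then $Z$ lies on a quadric of $\PP^3$, so $F_0=S'\oplus S'(-1)$. In this case $F_1$ is generated in degrees at least $2$, and it has a generator of degree $2$ because $H(2)\le8<9=\dim(F_0)_2$.

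Since $H^1_\mm(R)=\Lambda/R$, local duality gives $W\cong\omega_R(-t)$. Writing $F^\vee=\Hom(F,S'(-t-3))$, we obtain a presentation
\[F_1^\vee\oplus F_0\to F_2^\vee\to Q\to0,\]
with $2\rk F_0$ more relations than generators. If $h_1=3$, one relation has degree $t+1$. It is redundant, because $F_2^\vee$ is generated in degrees at most $t$ and $Q_t=0$. So in all cases the Betti numbers of $Q$ over $S'$ satisfy $\beta_1-\beta_0\le3$.

On the other hand, a nonzero $S'$-module of finite length has $\beta_1-\beta_0\ge2$, since the ideal of maximal minors of its minimal presentation has height $3\le\beta_1-\beta_0+1$. So one of $M^A,M^B$ is zero. By duality both are, and $Q=0$.

Thus $R\cong\omega_R(-t)$ is Gorenstein, with $h_1\le3$. By Stanley's theorem \cite[Theorem 4.2]{St}, the sequence $h_0,\ldots,h_{t+1}$ is symmetric and the differences $g_i=h_i-h_{i-1}$, for $0\le i\le u$, are the Hilbert function of a standard graded algebra. By our assumption, $g_1\le2$ and all other $g_i$ are at most $1$. Let $p\le u+1$ be the number of nonzero $g_i$. Then, for some $m\in\{0,1\}$,
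\[N=\sum_{i=0}^ug_i\,(t+2-2i)=p(r+1-p)+m(r-2).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:rise}
If $h_d\le\min\{2d,d+2\}$ and $h_{d+1}>h_d$ for some $d\ge1$, then $h_1\le3$ and $h_2\le4$.
\end{lemma}

\begin{proof}
Note that $d\le t$. Take $V,\Pi,a,c$ as in Lemma \ref{lem:growth}(ii); here $a\in\{0,1\}$. We claim that $H^0(\O_V)=K$. Let $f\in H^0(\O_V)$. Since $\reg V\le d$, all sections of $\O_V(d)$ and $\O_V(t)$ are given by forms. So $f|_Z\cdot R_t\subseteq R_t$, whence $f|_Z\in W_0=K$. After subtracting a constant, $f|_Z=0$. Now each $x_j^df$ is given by an element of $(I_Z)_d=(I_V)_d$. So $f=0$, as claimed.

It follows that $H^0(\I_{\Pi/V})=0$, so $c=\chi(\I_{\Pi/V})\le0$. Hence $H(d)=H_V(d)\le\binom{d+2}2+ad$. But $h_i\ge i+1+a$ for $1\le i\le d$, as otherwise Macaulay's bound would give $h_d<d+1+a$. So $h_i=i+1+a$ for all $1\le i\le d+1$.
\end{proof}

The central step concerns cuts lying on a curve of low degree. It uses Gerstenhaber's theorem \cite{Ge}: two commuting endomorphisms of a $\lambda$-dimensional vector space generate a unital algebra of dimension at most $\lambda$.

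\begin{proposition}\label{prop:curve}
Let $t\ge4$. Suppose that $Z$ lies on a one-dimensional scheme $V$ with $\deg V\le u+1$ and $\reg V\le t$. Then $N\in\Sigma_r$.
\end{proposition}

\begin{proof}
\emph{Step 1: a formula for $N$.} The image of $H^0(\O_V(t))$ in $\Lambda_t$ is $R_t$, so $H^1(\I_{Z/V}(t))\ne0$. Among the closed subschemes $C\subseteq V$ with $H^1(\I_{Z\cap C/C}(t))\ne0$, choose one of least degree $k$. Removing isolated and embedded points does not change this group, so we take $C$ to be a curve.

A finite scheme of degree $k\le u+1$ imposes independent conditions on forms of degree at least $u$. Applying this to hyperplane sections of $C$, we get
\begin{equation}\label{eq:vanishing}
H^1(\O_C(i))=0,\qquad H^0(\O_C(i+1))=(R_C)_{i+1}+x\,H^0(\O_C(i))\qquad(i\ge u-1)
\end{equation}
for every linear form $x$ that vanishes on no component of $C$. In particular $H^0(\O_C(t))\to H^0(\O_{Z\cap C}(t))$ is not onto. By Lemma \ref{lem:module}(ii), $Z\subseteq C$. Let $U_i$ be the image of $H^0(\O_C(i))$ in $\Lambda_i$. Then $U_t=\ker\eta$, and $\eta$ identifies $H^1(\I_{Z/C}(t))$ with $K$.

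By Serre duality, $\eta$ is induced by a map $\phi:\I_{Z/C}(t)\to\omega_C$. This map is injective. Indeed, a nonzero kernel would define a subscheme $C'\supseteq Z$ of smaller degree, with $\I_{Z/C'}(t)=\operatorname{im}\phi$; and $H^1(\operatorname{im}\phi)\ne0$ since $H^1(\phi)\ne0$. So we have an exact sequence
\begin{equation}\label{eq:E}
0\to\I_{Z/C}(t)\to\omega_C\to\E\to0,
\end{equation}
where $\E$ has finite length, as the other two sheaves have multiplicity $k$. The map $H^1(\phi)$ is onto, hence bijective. Therefore $H^0(\O_C)=K$, the space $H^0(\omega_C)$ has dimension $g=p_a(C)$, and $H^0(\omega_C)\to H^0(\E)$ is onto. Taking Euler characteristics,
\begin{equation}\label{eq:N}
N=kt+2-2g+\dim H^0(\E),\qquad\dim H^0(\E)\le g.
\end{equation}

\emph{Step 2: $\E$ splits into two dual halves.} Choose general coordinates, so that $x_0$ vanishes at no point of $Z\cup\operatorname{Supp}\E$, and $\{x_0=x_1=0\}$ misses $C$. In this step all degrees lie in the interval $[u-1,\,t-u+1]$. It contains at least two integers, and is symmetric under $i\mapsto t-i$.

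Since $U_iU_{t-i}\subseteq\ker\eta$, we have $R_i\subseteq U_i\subseteq U_{t-i}^\perp\subseteq W_i$. Twisting \eqref{eq:E} by $i-t$ and using \eqref{eq:vanishing}, we get an exact sequence
\[0\to H^0(\E(i-t))\to\Lambda_i/U_i\to H^0(\O_C(t-i))^*,\]
whose last map is given by the pairing. Hence
\[E_i:=U_{t-i}^\perp/U_i\cong H^0(\E(i-t)),\]
compatibly with multiplication by linear forms. In particular $x_0:E_i\to E_{i+1}$ is bijective.

The map $x_0:W_i/U_i\to W_{i+1}/U_{i+1}$ is injective too. Indeed, let $f\in W_i$ with $x_0f\in U_{i+1}$. Then $f$ is orthogonal to $R_{t-i}$ and to $x_0U_{t-i-1}$, and these span $U_{t-i}$ by \eqref{eq:vanishing}. So $f$ defines an element of $E_i$ killed by $x_0$, and $f\in U_i$.

Let $\pi:Q\to Q$ be the projection onto $M^A$ along $M^B$. Let $G_i$ be the image of $\pi(U_i/R_i)$ in $W_i/U_i$. By \eqref{eq:vanishing}, we have $xG_i=G_{i+1}$ for every nonzero $x\in\langle x_0,x_1\rangle$. Since $x_0$ acts injectively, all these maps are bijective. So the endomorphism $x_0^{-1}x_1$ of $G_i$ has no eigenvalue, and $G_i=G_{i+1}=0$.

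Thus each $U_i/R_i$ is the sum of its intersections with $M^A$ and $M^B$. As these modules are isotropic, the same holds for $U_{t-i}^\perp/R_i$. We obtain decompositions $E_i=E_i^A\oplus E_i^B$ into isotropic parts, compatible with multiplication by linear forms. Identify all the $E_i$ with $H^0(\E)$ by means of $x_0$. The operators $x_j/x_0$ preserve the decomposition. They are self-adjoint for the induced perfect pairing, because $\eta(x_jf\cdot f')=\eta(f\cdot x_jf')$ for $f\in E_{u-1}$ and $f'\in E_{t-u}$. So, as modules over $K[x_1/x_0,\ldots,x_n/x_0]$,
\begin{equation}\label{eq:halves}
H^0(\E)=E^A\oplus E^B,\qquad E^B\cong\Hom_K(E^A,K).
\end{equation}
Put $\lambda=\dim E^A$ and $\gamma=g-\lambda$. Then \eqref{eq:N} gives $N=kt+2-2\gamma$ and $0\le\gamma\le g$.

\emph{Step 3: the range of $\gamma$.} If $g\le\lfloor(k-2)^2/4\rfloor$, we are done by Lemma \ref{lem:numbers}(i). Otherwise, let $D\subseteq C$ be the plane curve of degree $p$ given by Lemma \ref{lem:plane}. We have $k-p<p\le u+1$ and $\gamma\le\binom{p-1}2+\binom{k-p}2$. By \eqref{eq:kgamma}, it remains to show that $\gamma\ge\binom{p-1}2$.

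Let $\E_0\subseteq\E$ be the image of $\omega_D\subseteq\omega_C$. Since $\omega_D$ is invertible on $D$, we have $\E_0\cong\O_\zeta$ for a finite subscheme $\zeta$ of $D$. Choose affine functions $y_1,y_2$ on $\{x_0\ne0\}$ that restrict to coordinates on the plane of $D$. By \eqref{eq:halves}, a polynomial in $y_1,y_2$ that kills $E^A$ kills all of $\E$. So $H^0(\O_\zeta)$ is a quotient of the algebra that $y_1,y_2$ generate in $\operatorname{End}_K(E^A)$. By Gerstenhaber's theorem $\deg\zeta\le\lambda$, so $\E/\E_0$ has length at least $\lambda$. Finally, $H^0(\omega_C)/H^0(\omega_D)$ maps onto $H^0(\E/\E_0)$. Hence $g-\binom{p-1}2\ge\lambda$, as required.
\end{proof}

\subsection*{End of the proof}

\begin{proof}[Proof of {\rm (d)$\Rightarrow$(a)} in Theorem \ref{thm:cuts}]
By Lemma \ref{lem:module}, we have $N\ge t+2$, with equality if $t=0$, and $N$ is even if $t$ is even. This settles $t\le2$. By Proposition \ref{prop:small}, we may assume that
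\begin{equation}\label{eq:big}
h_1\ge4,\qquad\text{or}\qquad h_1=3\ \text{ and }\ h_2\ge5.
\end{equation}
If $t=3$, this gives $N\ge H(1)+H(2)\ge11$, so $N\in\Sigma_5$. Let now $t\ge4$. By Lemma \ref{lem:rise}, if $h_i\le\min\{2i,i+2\}$ for some $i\ge1$, then $h$ is nonincreasing from $i$ on.

\emph{Case 1: $h_{u+1}\le u+1$.} Suppose that $h_{u+1}>h_{u+2}>\cdots>h_{t+1}$. Then $h_{t-1}\le2u+3-t\le4$ and $h_t\le3$. Lemma \ref{lem:module}(iv) yields $H(1)\le h_t+1\le4$ and $H(2)\le h_{t-1}+h_t+1\le8$, against \eqref{eq:big}. So $1\le h_d=h_{d+1}\le u+1$ for some $d$ with $u+1\le d\le t$. We conclude by Lemma \ref{lem:growth}(i) and Proposition \ref{prop:curve}.

\emph{Case 2: $h_{u+1}\ge u+2$.} Then $h_i\ge\min\{2i+1,\,i+3,\,u+2\}$ for $1\le i\le u$. That is, $h_1\ge3$, $h_u\ge u+2$, and $h_i\ge i+3$ for $1<i<u$. Hence
\[H(u-1)\ge\binom{u+1}2+2u-3,\qquad H(u)\ge\binom{u+2}2+2u-2.\]
So $N\ge H(u)+H(t-u)\ge\lfloor(t+3)^2/4\rfloor+2t-4+\epsilon$, and Lemma \ref{lem:numbers}(ii) applies.
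\end{proof}

\subsection*{Applications to line arrangements}
Since the size of a minimal cut cannot lie strictly between $r$ and $2r-2$, it is natural to describe the cuts of size $r$.

\begin{corollary}\label{cor:sum}
Let $X$ be an arithmetically-Gorenstein line arrangement with only planar singularities, with $r=\reg X-1\ge3$. Split $X$ into two parts $A$ and $B$, each with at least two lines, joined by fewer than $2r-2$ edges of $G_X$. Then $A\cap B$ consists of $r$ double points of $X$ on a line $\ell\not\subseteq X$. Both $A\cup\ell$ and $B\cup\ell$ are arithmetically-Gorenstein of regularity $r+1$, with only planar singularities.
\end{corollary}

\begin{proof}
In the definition of $\Sigma_r$ we have $2e\le m(p-1)\le m(r-2)$, so its only element below $2r-2$ is $r$. Every edge cut is a disjoint union of minimal ones. Hence our cut is minimal, and $N=r$. Then $h=(1,\ldots,1)$, so $Z$ lies on a line $\ell$, and $Q=0$ by Proposition \ref{prop:small}. Thus every section of $\O_A(i)$ extends to $X$, and $A$ is arithmetically Cohen--Macaulay.

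If $\ell$ were a line of $A$, all its $r$ neighbors would lie in $B$, forcing $A=\ell$. The same holds for $B$, so $\ell\not\subseteq X$. Suppose that $a$ lines of $A$ and $b$ lines of $B$ pass through a point of $Z$. If $a,b\ge2$, then $Z$ is not collinear. If exactly one of $a,b$ equals $1$, then $Z$ spans a line of $X$. So $a=b=1$.

The curve $X$ is not plane, since $r+1$ coplanar lines have no such cut. By the self-duality of its resolution, $I_X$ is then generated in degrees at most $r$. So some form of degree $r$ in $I_X$ is nonzero on $\ell$, and $I_A+I_\ell=I_Z$. The exact sequence
\[0\to R_{A\cup\ell}\to R_A\oplus R_\ell\to R_Z\to0\]
shows that $R_{A\cup\ell}$ is Cohen--Macaulay, and that $H^1_\mm(R_Z)_{r-2}\ne0$ embeds in $H^2_\mm(R_{A\cup\ell})_{r-2}$. So $\reg(A\cup\ell)\ge r+1$. The dual graph of $A\cup\ell$ is $r$-regular, and we conclude by Theorem \ref{thm:converse}. The argument for $B$ is the same.
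\end{proof}

\begin{example}[Schur's quartic]
The $64$ lines on Schur's quartic form a complete intersection with $r=18$ \cite{BDV}. Split them into two connected parts. If there are at most $70$ incidences between the parts, their number must be one of $18$, $34$, $48$, $50$, $60$, $64$, $66$, $70$.
\end{example}

\begin{example}[The icosahedron]
Theorem \ref{thm:cuts} does not follow from regularity and connectivity. The graph of the icosahedron is $5$-regular and $5$-connected, but two opposite pentagonal pyramids are joined by $10$ edges, and $10\notin\Sigma_5$.
\end{example}

One may ask whether vertex cuts have similar gaps. They do not, so for their sizes $r$-connectivity is the only restriction.

\begin{proposition}
Let $N\ge r\ge3$. There is an arithmetically-Gorenstein line arrangement of regularity $r+1$, with only double points, whose dual graph has an inclusion-minimal separating set of $N$ vertices.
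\end{proposition}

\begin{proof}
It suffices to partition the vertices of a simple $r$-polytope into $A_1,B,A_2$, with $|B|=N$, so that $A_1$ and $A_2$ are connected, no edge joins them, and each vertex of $B$ has a neighbor in both.

Let $a+b=r+2$ with $2\le b\le r-1$. In the $a\times b$ board, which is the graph of a product of two simplices, take $A_1=\{1,2\}\times\{1\}$ and $A_2=\{3,\ldots,a\}\times\{2,\ldots,b\}$. Then $|B|=r+b-2$, and this covers the range $r\le N\le2r-3$.

Now pick a vertex of $B$ with exactly one neighbor in $A_1$, and truncate it. Keep in $B$ the new vertex $v$ adjacent to $A_1$, and put the other new vertices in $A_2$. Then truncate $v$. Put the new vertex adjacent to $A_1$ in $A_1$, and the other $r-1$ in $B$. This adds $r-2$ to $|B|$, and it can be repeated.
\end{proof}

We have determined the possible sizes of minimal cuts, but not the dual graphs themselves. The following remains unanswered here.

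\begin{question}
For $r\ge4$, which $r$-regular, $r$-connected graphs, all of whose minimal edge cuts have size in $\Sigma_r$, are dual to an arithmetically-Gorenstein line arrangement with only planar singularities?
\end{question}

\begin{thebibliography}{BGM1994}
\small
\itemsep=-1mm

\bibitem[Ba2024]{Ba}
I.~Banerjee, {\it Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem}, preprint, 2024.

\bibitem[BS1987]{BS}
D.~Bayer, M.~Stillman, {\it A criterion for detecting $m$-regularity}, Invent. Math. 87 (1987), 1--11.

\bibitem[BBV2017]{BBV}
B.~Benedetti, B.~Bolognese, M.~Varbaro, {\it Regulating Hartshorne's connectedness theorem}, J. Algebraic Combin. 46 (2017), 33--50.

\bibitem[BDV2018]{BDV}
B.~Benedetti, M.~Di Marca, M.~Varbaro, {\it Regularity of line configurations}, J. Pure Appl. Algebra 222 (2018), 2596--2608; arXiv:1608.02134.

\bibitem[BV2015]{BV}
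B.~Benedetti, M.~Varbaro, {\it On the dual graph of Cohen--Macaulay algebras}, Int. Math. Res. Not. 2015, no. 17, 8085--8115.

\bibitem[BGM1994]{BGM}
A.~Bigatti, A.~V.~Geramita, J.~Migliore, {\it Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. 346 (1994), 203--235.

\bibitem[BL1999]{BL}
A.~Bj\"orner, S.~Linusson, {\it The number of $k$-faces of a simple $d$-polytope}, Discrete Comput. Geom. 21 (1999), 1--16.

\bibitem[BH1998]{BH}
W.~Bruns, J.~Herzog, {\it Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CGN2001]{CGN}
N.~Chiarli, S.~Greco, U.~Nagel, {\it When does a projective curve contain a planar subcurve?}, J. Pure Appl. Algebra 164 (2001), 345--364.

\bibitem[DS2002]{DS}
H.~Derksen, J.~Sidman, {\it A sharp bound for the Castelnuovo--Mumford regularity of subspace arrangements}, Adv. Math. 172 (2002), 151--157.

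\bibitem[EP1990]{EP}
Ph.~Ellia, Ch.~Peskine, {\it Groupes de points de $\PP^2$: caract\`ere et position uniforme}, Lecture Notes in Math. 1417, Springer, 1990, 111--116.

\bibitem[Ge1961]{Ge}
M.~Gerstenhaber, {\it On dominance and varieties of commuting matrices}, Ann. of Math. 73 (1961), 324--348.

\bibitem[GKZ2026]{GKZ}
O.~Goertsches, P.~Konstantis, L.~Zoller, {\it On orientability, Poincar\'e duality, and connectivity of GKM graphs}, arXiv:2608.26999.

\bibitem[Go1978]{Go}
G.~Gotzmann, {\it Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978), 61--70.

\bibitem[Ha1962]{Ha}
R.~Hartshorne, {\it Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[IK1999]{IK}
A.~Iarrobino, S.~Kleiman, {\it The Gotzmann theorems and the Hilbert scheme}, Appendix C of Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[LU2021]{LU}
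J.~Levinson, B.~Ullery, {\it A Cayley--Bacharach theorem and plane configurations}, arXiv:2102.08525.

\bibitem[LL2026]{LL}
H.~Li, X.~Liu, {\it Sharp bounds for minimal dependencies of linear-form powers}, arXiv:2606.24349.

\bibitem[Pi2022]{Pi}
N.~Picoco, {\it Geometry of points satisfying Cayley--Bacharach conditions and applications}, arXiv:2201.01665.

\bibitem[St1978]{St}
R.~P.~Stanley, {\it Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\end{thebibliography}
\end{document}
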